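# The Spin Reorientation Line of Ultrathin Ferromagnetic Films at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature form of the spin reorientation line of the square lattice Heisenberg model with exchange $\delta$, untruncated dipolar interaction and perpendicular anisotropy $\eta$, for every $\delta\ge1/2$. The results are rigorous, with the thermodynamic limit taken first. For $\delta$ above $\delta_1\simeq1.025$, except at one commensurate value, we compute the free energy to order $T^2\ln^2T$. Stripes appear on the in-plane ferromagnet at $\eta-\eta_c\simeq t_c\,T\ln(1/T)$, with $t_c>0$. This includes the much simulated case $\delta=3$. For the remaining couplings the spins turn completely along $\eta-\eta_c\simeq\sigma T$, with an explicit $\sigma>0$. In both regimes heating favors the in-plane state.

## I. Introduction

The magnetization of a film a few atoms thick is governed by a close balance between surface anisotropy and dipolar energy, so a modest change of temperature can turn it. Pappas *et al.* [1] observed this spin reorientation transition (SRT) in Fe/Cu(100). Allenspach and Bischof [2] and Won *et al.* [3] imaged the stripes that precede the in-plane state. In these experiments the perpendicular state is the colder one.

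The direction of the SRT in the standard lattice model has been disputed. At exchange to dipolar ratio $\delta=3$, the simulations of MacIsaac *et al.* [4] gave a line with $d\eta/dT<0$. Carubelli *et al.* [5] obtained a roughly linear first order line with $d\eta/dT>0$, and suggested that this sign holds for all $\delta$. Komatsu *et al.* [6] found a positive slope at $\delta=1$. Canted stripes, anticipated by Yafet and Gyorgy [7], were found next to the in-plane phase in simulations [8], ground state calculations [9] and mean field theory [10]. Renormalization group treatments of uniform states [11], including the recent one by Pescia [12], give a line of finite slope. The rigorous theory of lattice dipoles [13] and of entropic selection [14] uses reflection positivity, which is not available when ferromagnetic exchange competes with the dipolar coupling.

We will prove that the sign proposed by Carubelli *et al.* is correct at low temperature for all $\delta\ge1/2$, and obtain the leading term of the line. At $\delta=3$ the line is not linear: its slope diverges logarithmically. The theorems locate the SRT within a window whose relative width vanishes as $T\to0$. They do not assert a singularity at fixed $T$.

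The logarithm comes from thermal fluctuations of the soft stripe modes. Similar mechanisms are familiar from Brazovskii's theory [15] and the two dimensional Bose gas [16]. The difficulty is to control them without assuming in-plane order. For this we introduce an entropy bound that turns the constrained spins into an unconstrained field.

## II. Model and Methods

We consider unit spins on an $L\times L$ torus, with $L$ a multiple of 4 and $N=L^2$:

$$
\mathcal H=-\delta\sum_{\langle x,y\rangle}S_x\!\cdot\! S_y+\sum_{(x,y)}\left[\frac{S_x\!\cdot\! S_y}{r_{xy}^3}-3\frac{(S_x\!\cdot\! \vec r_{xy})(S_y\!\cdot\! \vec r_{xy})}{r_{xy}^5}\right]-\eta\sum_x(S^z_x)^2 .
$$

The dipolar term is summed over periodic images. Write $S=(m,z)$, with $m=re$, $e=(\cos\theta,\sin\theta)$ and $\tau=\partial_\theta e$. The single spin measure is $dz\,d\theta$.

We take $L\to\infty$ first, along subsequences if necessary, and then $T\to0$. Momentum sums become normalized Brillouin zone integrals $\int$. Translation invariant operators are identified with their symbols. We use

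$$\langle a,b\rangle=N^{-1}\,\mathbb E\sum_x\bar a_x\cdot b_x,\qquad \|a\|^2=\langle a,a\rangle .$$

Differential entropies $h$, operator traces and log-determinants are likewise averaged and taken per site. Constants $c,C$, and those implied by $\lesssim$, do not depend on $T$ or $L$.

### A. Spin wave spectrum

Let $\omega=4-2\cos k_1-2\cos k_2$ and $D_z(k)=\sum_{x\ne0}e^{ik\cdot x}|x|^{-3}$, with $D_0=D_z(0)\simeq9.0336$. Let $D_\parallel(k)$ be the in-plane $2\times2$ dipolar matrix, whose trace is $-D_z$. Define

$$K=\delta\omega+D_\parallel+\tfrac12D_0,\qquad K_z=\delta\omega+D_z+\tfrac12D_0-2\eta_c,$$

where $\eta_c$ is fixed by $\min K_z=0$. After a constant is dropped, the free energy per site $f$ is the minimum over spin distributions of

$$\mathcal E-(\eta-\eta_c)\|z\|^2-Th(S),\qquad \mathcal E=\tfrac12\langle m,Km\rangle+\tfrac12\langle z,K_zz\rangle. \tag{1}$$

By Ewald summation, $K$ and $K_z$ are analytic for $k\neq0$. Near $0$, the matrix $K-2\pi kk^{\mathsf T}/|k|$ is analytic, even and $O(k^2)$. Poisson summation along rows gives, for $0\le k\le2\pi$,

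$$D_z(k,0)=D_0-k(2\pi-k)-2\sum_{n\ge1}\beta_n(1-\cos nk),\qquad \beta_n=\frac{8\pi}{n}\sum_{l\ge1}l\,\mathcal K_1(2\pi ln). \tag{2}$$

Here $\mathcal K_\nu$ is the modified Bessel function, and $\sum n^2\beta_n<0.025$. Put

$$\delta_0=16\pi^2\sum_{l,n\ge1}(ln)^2\mathcal K_0(2\pi ln)\simeq0.1463,\qquad \delta_1=1-\sum_n(-1)^nn^2\beta_n\simeq1.0248 .$$

**Lemma 1.** *Let $\delta\ge1/2$.*

*(a) $K\ge(\delta-\delta_0)\omega$.*

*(b) $K_z$ vanishes only at $q_{\pm1}=(\pm q,0)$ and $q_{\pm2}=(0,\pm q)$. For $\delta\le\delta_1$, $q=\pi$. For $\delta>\delta_1$ the zeros are nondegenerate, and $q\in(0,\pi)$ solves*

$$\delta\sin q=\pi-q+\sum_n n\beta_n\sin nq. \tag{3}$$

*Proof.* (a) Write $1/|x|$ as a superposition of Gaussians and use Poisson summation. Up to a constant matrix, each Gaussian contributes to $D_\parallel(2\pi\xi)$ a positive multiple of

$$M(\xi)=\sum_{n\in\mathbb Z^2}(n+\xi)(n+\xi)^{\mathsf T}e^{-s|n+\xi|^2}.$$

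Let $\nu_j(x)=\sum_{n\in\mathbb Z}(n+x)^je^{-s(n+x)^2}$ and $\tilde\nu=\nu_2-\nu_1^2/\nu_0$. Removing a nonnegative rank one matrix gives

$$M\ge{\rm diag}\big(\tilde\nu(\xi_1)\nu_0(\xi_2),\ \nu_0(\xi_1)\tilde\nu(\xi_2)\big).$$

Let $b_i=\sum e^{-sn^2/2}$ and $E_i=\sum e^{-s(n+2x)^2/2}$, both summed over $n\equiv i \pmod 2$. Passing to the sum and difference of the indices in each double sum,

$$\nu_0(x)^2=b_0E_0+b_1E_1,\quad \nu_0(x+\tfrac12)^2=b_1E_0+b_0E_1,\quad \nu_0\tilde\nu=-E_0\,\partial_sb_0-E_1\,\partial_sb_1 .$$

Hence

$$\tilde\nu=\alpha_0\,\nu_0(x)+\alpha_1\,\nu_0(x+\tfrac12)^2/\nu_0(x),\qquad \alpha_0=-\tfrac12\partial_s\ln(b_0^2-b_1^2).$$

Jacobi's product gives $b_0^2-b_1^2=\prod_{n\ge1}(1-e^{-sn})^2(1-e^{-s(2n-1)})^2$, so $\alpha_0<0$. Then $\alpha_1>0$ because $\tilde\nu>0$. Since $\nu_0$ is largest at $0$ and smallest at $1/2$, we get $\tilde\nu\ge\tilde\nu(0)=\nu_2(0)$. Therefore

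$$D_\parallel(k)\ge{\rm diag}\big(D_{xx}(0,k_2),\ D_{yy}(k_1,0)\big).$$

Row summation gives $D_{xx}(0,k)=-\frac12D_0-2\sum_nJ_n(1-\cos nk)$, with $J_n=16\pi^2\sum_ll^2\mathcal K_0(2\pi ln)$. Now use $1-\cos nk\le n^2(1-\cos k)$.

(b) With $c_i=\cos k_i$,

$$D_z=\frac2{\sqrt\pi}\int_0^\infty ds\,\sqrt s\,[\vartheta(c_1)\vartheta(c_2)-1],\qquad \vartheta(\cos k)=\sum_ne^{-sn^2+ink}.$$

By Jacobi's product, $\vartheta$ is a product of positive increasing affine functions on $[-1,1]$. It is thus increasing, strictly convex and strictly log-concave. At fixed $c_1+c_2$, $D_z$ decreases as $c_1$ and $c_2$ move apart. Up to symmetry, a minimum of $K_z$ therefore has $c_1=-1$ or $c_2=1$.

At the point $(k,0)$, row summation gives

$$\partial_{c_2}D_z=R(k):=4\sum_{n\ge1}\sum_{l\in\mathbb Z}n|k+2\pi l|\,\mathcal K_1(n|k+2\pi l|).$$

On the edge $c_1=-1$, convexity gives $\partial_{c_2}D_z\le R(\pi)\simeq0.907<2\delta$. So the minimum has $c_2=1$. On that edge $K_z$ is strictly convex in $c_1$, and (2) yields $\delta_1$ and (3). At an interior minimum, log-concavity gives $2\delta=\partial_{c_1}D_z>R(q)$. The transverse curvature $2\delta-R(q)$ is thus positive too. ∎

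We call $\delta_2\simeq1.5957$ the coupling at which $q=\pi/2$.

### B. Entropy bounds

The next lemma combines the Lagrange multiplier argument associated with Luttinger and Tisza with Weyl's tube coordinates [17]. Scalar fields act as multiplication operators.

**Lemma 2.** *Let $A>0$ act on $(\mathbb R^n)^N$ and let $G=A^{-1}$. Let $v_x=r_xe_x$, with fixed $r_x>0$, unit vectors $e_x$ and orthonormal tangent frames $\tau_x$. The map*

$$(e,\lambda)\mapsto X=v+G(\lambda v),\qquad\lambda\in\mathbb R^N,$$

*is injective on $\{A+\lambda>0\}$. Its Jacobian is $\det[\tau^{\mathsf T}(A+\lambda)\tau]\prod_xr_x^n/\det A$.*

*Proof.* If $v+d$ has the same lengths as $v$, then $2d_x\cdot v_x=-|d_x|^2$. Replacing $v$ by $v+d$ therefore increases $(v-X)\cdot A(v-X)$ by $d\cdot(A+\lambda)d$. So $X$ determines $v$ as its unique nearest point, and then determines $\lambda$. The derivative of $AX=(A+\lambda)v$ is block triangular in the frames $(\tau,e)$, which gives the Jacobian. ∎

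We also use the complementary minor identity $\det(e^{\mathsf T}Ge)=\det(\tau^{\mathsf T}A\tau)/\det A$, and four standard facts.

- **(G)** For $B>0$, $h(X)\le\langle X,BX\rangle/2T+\frac12\ln\det(2\pi TB^{-1})$.
- **(A)** The probability that a centered Gaussian lies in a symmetric convex set does not increase when its covariance increases [18].
- **(BL)** Conditioning it on such a set does not increase its covariance [19].
- **(T)** If $z$ has relative entropy $\mathcal D$ with respect to a centered Gaussian $\zeta$ of covariance $TB^{-1}$, there is a coupling with $\langle z-\zeta,B(z-\zeta)\rangle\le2T\mathcal D$ [20].

## III. Phase Diagram near the canted stripe instability

In this section $\delta>\delta_1$ and $\delta\ne\delta_2$. Set

$$\ell=\ln(1/T),\qquad\Lambda=T\ell,\qquad\eta=\eta_c+t\Lambda,$$

with $t$ fixed. For a uniform direction $\theta$, let $K_{\tau\tau}=\tau\cdot K\tau$, and similarly $K_{e\tau}$ and $K_{ee}$. Define

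$$g(\theta)=\int\ln K_{\tau\tau},\qquad V_\theta=\frac{\det K}{K_{\tau\tau}}=\frac1{e\cdot K^{-1}e}\ \ge\ (\delta-\delta_0)\omega .$$

The continuous function $g$ is the thermally induced fourfold anisotropy [21]. Let $g_0$ be its minimum and $\Theta$ its set of minimizers. The harmonic free energy is

$$f_0=-T\ln(2\pi T)+\tfrac T2\Big(g_0+\int\ln K_z\Big).$$

The remaining constants are

$$\kappa=\frac1{2\pi\sqrt{\det{\rm Hess}\,K_z(q_1)}},\qquad u_j=V_\theta(2q_j)\ \ (j=1,2),\qquad u_0=V_\theta(q_1+q_2)+V_\theta(q_1-q_2),$$

$$u=\min(u_1,u_2),\qquad t_\theta=\tfrac12\kappa(u+u_0).$$

Let $z^{(j)}$ be the part of $z$ with momenta within $\ell\sqrt T$ of $q_j$. The *stripe intensity* is $I=2\|z^{(1)}\|^2+2\|z^{(2)}\|^2$, the weight of the four stripe peaks in the structure factor.

**Theorem 1.** *As $T\to0$,*

$$f=f_0+\Lambda^2[\Psi(t)-4\kappa t]+o(\Lambda^2),\qquad \Psi(t)=\min_{\theta\in\Theta}\Big[\kappa^2\Big(u_0+\frac{u_1+u_2}2\Big)-\frac4u(t-t_\theta)_+^2\Big]. \tag{4}$$

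*Moreover:*

1. *$\|z\|^2=4\kappa\Lambda+I+o(\Lambda)$, and the limit points of $-I/\Lambda$ lie between the one-sided derivatives of $\Psi$ at $t$.*
2. *Locally there is at most one stripe orientation: $z^{(1)}_xz^{(2)}_x/\Lambda\to0$ in probability.*
3. *The in-plane components are aligned, $\mathbb E\,m_x\cdot m_y\to1$, whenever $|x-y|=o(T^{-1}\ell^{-3/2})$.*

The concave function $\Psi$ is constant up to a point $t_c\in[\min_\Theta t_\theta,\max_\Theta t_\theta]$ and strictly decreasing beyond it. Hence $I/\Lambda\to0$ for $t<t_c$, while $I/\Lambda$ stays bounded away from zero for $t>t_c$. The SRT line is

$$\boxed{\eta_{\rm SRT}=\eta_c+[t_c+o(1)]\,T\ln(1/T)},\qquad t_c\ge2\kappa(\delta-\delta_0)(\sin^2q+2-2\cos q)>0. \tag{5}$$

If the directions in $\Theta$ are related by lattice symmetries, then $t_c=t_\theta$ and $I/\Lambda\to8(t-t_c)_+/u$. Neither (4) nor (5) assumes this.

For $\delta=3$, the formulas of Sec. II give $q\simeq0.869$, $\eta_c\simeq5.48$ and curvatures $5.84$ and $0.66$. Thus $\kappa\simeq0.081$ and $t_c>0.59$.

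The rest of this section proves the theorem.

### A. Stripe amplitudes

For $a\in\{\pm1,\pm2\}$ choose real trigonometric polynomials $F_a$, equal to 1 at $q_a$ and 0 at the other three zeros, with $F_{-a}(k)=F_a(-k)$. Put $\psi_a=F_az$ and $\psi=(\psi_1,\psi_2)$, so that $\psi_{-a}=\bar\psi_a$. A Lipschitz symbol vanishing at all four zeros is $O(K_z^{1/2})$. Hence

$$\Big\|z(\cdot+y)-\sum_ae^{iq_a\cdot y}\psi_a\Big\|+\|\psi_a(\cdot+y)-e^{iq_a\cdot y}\psi_a\|\lesssim(1+|y|)\langle z,K_zz\rangle^{1/2}. \tag{6}$$

Since $q\ne\pi/2,\pi$, the nonzero sums $q_a+q_b$ form a set $P$ of eight distinct momenta. Let $Z_p=\sum_{q_a+q_b=p}\psi_a\psi_b$. For $p\in P$ choose $B_p$ equal to $\omega$ times a real trigonometric polynomial, with value 1 at $p$ and 0 on the rest of $P$, and with $B_{-p}(k)=B_p(-k)$. Squaring the first expansion in (6) and using $|z|\le1$ gives

$$\|B_pz^2-Z_p\|\lesssim\sqrt{\mathcal E},\qquad \mathbb E|B_pz^2-Z_p|\lesssim\|z\|\sqrt{\mathcal E}. \tag{7}$$

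Also $\|z\|^2=2\|\psi\|^2+O(\|z\|\sqrt{\mathcal E})$, because $1-\sum_aF_a^2$ vanishes at the four zeros.

The effective interaction will be

$$Q_\theta(\psi)=\tfrac18\sum_{p\in P}V_\theta(p)|Z_p|^2=\tfrac14\big(u_1|\psi_1|^4+u_2|\psi_2|^4\big)+u_0|\psi_1\psi_2|^2\ \ge\ c|\psi|^4 .$$

Let $\zeta$ be the centered Gaussian field of covariance $T(K_z+T)^{-1}$. Each zero of $K_z$ contributes $\kappa\Lambda+o(\Lambda)$ to its variance. At a given site, $(F_1\zeta,F_2\zeta)/\sqrt\Lambda$ converges to a pair $\xi$ of independent circular complex Gaussians of variance $\kappa$. For $v\in\mathbb C^2$ with $|v_j|^2=n_j$, define

$$
\begin{aligned}
\Phi(\theta,n_1,n_2)&=\mathbb E\big[Q_\theta(\xi+v)-2t|\xi+v|^2\big]\\
&=\kappa^2\Big(u_0+\frac{u_1+u_2}2\Big)-4\kappa t+u_0n_1n_2+\sum_{j=1}^2\Big[\frac{u_j}4n_j^2+\big(\kappa(u_j+u_0)-2t\big)n_j\Big].
\end{aligned}
$$

To minimize $\Phi$ we check that $2u_0>u$. Since $V_\theta\le K_{ee}$, square symmetry and (2) give

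$$u\le\tfrac12{\rm tr}\,K(2q_1)\le(4\delta+0.05)\sin^2q+2q(\pi-q).$$

By (3), $\pi-q\le(\delta+0.025)\sin q$. Both $\sin^2q$ and $q\sin q$ are at most $2(1-\cos q)$. Thus

$$u\le(12\delta+0.2)(1-\cos q)<16(\delta-\delta_0)(1-\cos q)\le2u_0 .$$

Every minimizer at fixed $\theta$ therefore has $n_1n_2=0$ and $n_1+n_2=4(t-t_\theta)_+/u$. Minimizing also over $\theta\in\Theta$ gives $\Psi(t)-4\kappa t$.

We will call a field $a$ of norm $O(\Lambda)$ a *$p$-wave* if $\|a(\cdot+y)-e^{ip\cdot y}a\|=o(\Lambda)$ for unit vectors $y$. Its spectral measure concentrates at $p$. So a bounded symbol that is continuous at $p$, uniformly in $T$, acts on it as its value at $p$, up to $o(\Lambda)$. Waves with different $p$ are orthogonal up to $o(\Lambda^2)$.

### B. Upper bound on the free energy

Fix $\theta\in\Theta$ and $n_1,n_2\ge0$. Let $b$ be a real even trigonometric polynomial equal to $K_{e\tau}/K_{\tau\tau}$ on $P$. Take the trial state

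$$S=\frac{e+\phi\tau+\zeta'\hat z}{\sqrt{1+\phi^2+\zeta'^2}},\qquad \zeta'=\zeta+2\sum_{j=1}^2\sqrt{n_j\Lambda}\cos(q_j\cdot x+\alpha_j),\qquad\phi=\phi_0+\tfrac12b\,\zeta'^2 .$$

Here $\phi_0$ is an independent Gaussian field of covariance $T(K_{\tau\tau}+T)^{-1}$, the $\alpha_j$ are independent uniform phases, and $q_j$ is rounded to an allowed momentum.

The shifts have unit Jacobian, and the projection on the sphere costs $O(\Lambda)$ in entropy. So $h(S)\ge h(\phi_0)+h(\zeta)-C\Lambda$. Up to errors of norm $O(\Lambda^{3/2})$,

$$z=\zeta',\qquad m-e=\phi_0\tau-\tfrac12(e-\tau b)\zeta'^2-\tfrac12\phi_0^2\,e .$$

These errors change $\mathcal E$ by $O(\sqrt T\Lambda^{3/2})=o(\Lambda^2)$. Terms odd in $\phi_0$ average to zero, and $\|\phi_0^2\|=O(T)$ by the bound on $K_{\tau\tau}$ stated in Sec. III C.

Up to $o(\Lambda)$, $\zeta'^2$ is the sum of the $p$-waves $Z_p$ with $p\in P\cup\{0\}$. The symbol $(e-\tau b)\cdot K(e-\tau b)$ vanishes at $0$ and equals $V_\theta$ on $P$. Hence

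$$\mathcal E=\tfrac12\langle\phi_0,K_{\tau\tau}\phi_0\rangle+\tfrac12\langle\zeta,K_z\zeta\rangle+\mathbb EQ_\theta+o(\Lambda^2).$$

The two Gaussian fields contribute $f_0+O(T\Lambda)$ to (1). Therefore

$$f\le f_0+\Lambda^2[\Psi(t)-4\kappa t]+o(\Lambda^2). \tag{8}$$

From now on expectations refer to the Gibbs state. Since $B_p$ contains a factor $\omega$, we have $\|B_pz^2\|=\|B_p|m|^2\|\lesssim\|\nabla m\|$. Then (7) with $p=2q_j$ gives $\mathbb E|\psi|^4\lesssim\mathcal E$, and (6) gives $\mathbb Ez^4\lesssim\mathcal E$. As $|e-m|\le z^2$, also $\|\nabla e\|^2\lesssim\mathcal E$.

Apply (G) to $z$ with $B=T(K_z+T)/(\mathcal E+T)$, and bound the entropy of the increments of $\theta$ along rows by that of a Gaussian. This gives $h(S)\le\ln[C(\mathcal E+T)]$. With (8),

$$\mathcal E/T-C\ell\sqrt{\mathcal E}-\ln(1+\mathcal E/T)\le C .$$

It follows that

$$\mathcal E+\|\nabla m\|^2+\|\nabla e\|^2+\mathbb Ez^4\lesssim T. \tag{9}$$

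The logarithm of the conditional density of one spin has Lipschitz constant $C/T$. This density is therefore constant up to a bounded factor on each cap $r\le T$. So

$$-\mathbb E\ln r^2\lesssim\|z\|^2+\ell\,\mathbb P(|z|>1/2)\lesssim\|z\|^2+\Lambda. \tag{10}$$

### C. Spin waves in a nonuniform background

Introduce the scale $\mu=T\ell^{3/2}$, which satisfies $\Lambda\ll\mu$ and $T\mu\ll\Lambda^2$. Let $\Pi$ project on the modes with $\omega\le\mu$, and put

$$A=K+\mu\Pi,\qquad G=A^{-1}\lesssim(\omega+\mu)^{-1},\qquad w(k)=\min\big(\omega/\mu,\ 1+\ell|k|^{1/2}\big).$$

**Lemma 3.** *For any distribution of the angles, $\mathcal L=\tau^{\mathsf T}A\tau$ satisfies*

$$\ln\det\mathcal L\ge\langle1,g(\theta)\rangle-C\langle e,we\rangle-C\mu .$$

*Proof.* Let $\mathcal L_s=\tau^{\mathsf T}(K+s)\tau$ for $s\ge\mu$. If a vector field $J$ has $\tau_y\cdot J_y=\mathbf 1_{y=x}$, the variational formula for the inverse gives

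$$(\mathcal L_s^{-1})_{xx}\le J\cdot(K+s)^{-1}J .$$

For a uniform direction put $a=K_{\tau\tau}+s$. Let $\alpha_\theta$ and $j_\theta$ be the real even kernels with symbols $\hat\alpha=1/a$ and $\hat\jmath=K_{e\tau}/a=-\frac12\partial_\theta\ln a$. Choose $J_y=\mathbf 1_{y=x}\tau_x+j_{\theta_x}(y-x)e_y$. With $e_x$ in place of $e_y$, this field would equal $(K+s)[\alpha_{\theta_x}(\cdot-x)\tau_x]$. Expanding around that field,

$$(\mathcal L_s^{-1})_{xx}\le\alpha_{\theta_x}(0)+2\sum_y(\alpha j)_{\theta_x}(y-x)\sin(\theta_y-\theta_x)+\frac1s\sum_yj_{\theta_x}(y-x)^2|e_y-e_x|^2 .$$

Sum over $x$ and symmetrize the middle term in $x,y$. Its coefficient becomes $(\alpha j)_{\theta_x}-(\alpha j)_{\theta_y}$, so it too is quadratic in $e_y-e_x$. Both $\partial_\theta(\alpha j)$ and $j$ have zero mean in $\theta$. Hence

$$\sup_\theta|\partial_\theta(\alpha j)|\le\int d\theta\,|\partial_\theta^2(\alpha j)|,\qquad \sup_\theta j^2\le2\int d\theta\,|j\,\partial_\theta j| .$$

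The Cauchy–Schwarz and Plancherel formulas now give

$${\rm tr}\,\mathcal L_s^{-1}\le\langle1,\alpha_\theta(0)\rangle+\langle e,w_se\rangle, \tag{11}$$

$$w_s(k)\lesssim\sup_\theta\Big[\sum_{n=0}^2|\Delta_k\partial_\theta^n\hat\alpha|_2\,|\Delta_k\partial_\theta^{2-n}\hat\jmath|_2+s^{-1}|\Delta_k\hat\jmath|_2\,|\Delta_k\partial_\theta\hat\jmath|_2\Big].$$

Here $\Delta_kF=F(\cdot+k)-F$, and $|\cdot|_2$ is the $L^2$ norm on the zone.

Lemma 1 and the form of $K$ near $0$ imply

$$K_{\tau\tau}\ge c\,[k^2+(k\cdot\tau)^2/|k|].$$

In particular $\int K_{\tau\tau}^{-1}\le C$. With $\rho=(|k|/a)^{1/2}$ and $K_{e\tau}^2\le K_{ee}K_{\tau\tau}$, we obtain for $n\ge1$

$$|\partial_\theta a|+|k||\nabla a|\lesssim a\rho,\qquad|\partial_\theta^na|+|k||\nabla\partial^n_\theta a|\lesssim a\rho^2 .$$

Consider a derivative of $\ln a$ of total order $n$ that contains $i\le1$ momentum derivatives. It is $O((\rho+\rho^n)|k|^{-i})$. The same derivative of $1/a$ carries an extra factor $1/a=\rho^2/|k|\le1/s$.

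The angular integral of $\rho^{2n}$ is $O((|k|+s/|k|)^{1/2-n})$ for $n\geq1$. For $s\le1$, radial integration gives the following bounds, up to constants.

| | $n=0$ | $n=1$ | $n=2$ |
|---|---|---|---|
| $\lvert\partial_\theta^n\hat\alpha\rvert_2$ | $s^{-3/8}$ | $s^{-5/8}$ | $s^{-7/8}$ |
| $\lvert\partial_\theta^n\hat\jmath\rvert_2$ | $1$ | $1$ | $s^{-1/8}$ |
| $\lvert\nabla\partial_\theta^n\hat\alpha\rvert_2$ | $s^{-9/8}$ | $s^{-11/8}$ | $s^{-13/8}$ |
| $\lvert\nabla\partial_\theta^n\hat\jmath\rvert_2$ | $s^{-3/8}$ | $s^{-5/8}$ | $s^{-7/8}$ |

Splitting the integral at radius $p_0=C|k|^{2/3}$ also gives $|\Delta_k\hat\jmath|_2^2\lesssim p_0^{3/2}+k^2p_0^{-3/2}\lesssim|k|$. Therefore

$$w_s\lesssim\min\big(k^2s^{-2},\ s^{-7/8}+|k|^{1/2}s^{-1}\big).$$

The bound $k^2s^{-2}$ also holds for $s\ge1$, where all the norms are $O(1/s)$. So $\int_\mu^\infty w_s\,ds+\mu w_\mu\lesssim w$.

Integrating (11) from $\mu$ to $\infty$ proves the lemma with $\mathcal L_\mu$ in place of $\mathcal L$. Finally, $c\mathcal L_\mu\le\mathcal L$ and $\mathcal L_\mu-\mathcal L\le\mu$. By concavity, $\ln\det\mathcal L_\mu-\ln\det\mathcal L\le C\mu\,{\rm tr}\,\mathcal L_\mu^{-1}$, which (11) bounds by $C\mu+C\langle e,we\rangle$. ∎

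### D. Entropy of the in-plane component

Fix $M>0$, on which constants may now depend, and put

$$\chi=\frac{M\Lambda}{M\Lambda+|\psi|^2},\qquad W=\ell^{1/2}GK+C_1w,$$

with $C_1$ a large constant.

**Lemma 4.** *In the Gibbs state,*

$$
\begin{aligned}
\tfrac12\langle m,Km\rangle-Th(\theta|z)\ge{}&-\tfrac T2\ln(2\pi T)+\tfrac T2\,\mathbb Eg(\theta)+\mathbb E[(2\chi-\chi^2)Q_\theta(\psi)]\\
&+\tfrac T8\langle m,Wm\rangle-o(\Lambda)(\Lambda+\|z\|^2).
\end{aligned}
$$

*Proof.* We apply Lemma 2 to $m$, at fixed $z$, with a random multiplier $\lambda=\bar\lambda+\lambda'$.

*Step 1: the multiplier.* Its mean, given the spins, is the real field

$$\bar\lambda=\sum_{p\in P}B_p\lambda_p,\qquad\lambda_p=\tfrac12\chi V_\theta(p)Z_p .$$

This is the lattice Laplacian of a field bounded by $C\Lambda$. Given the spins, $\lambda'$ is a centered Gaussian of covariance $TY^{-1}$, where $Y=m^{\mathsf T}Gm+z^2\ge c$, conditioned on the symmetric convex set $\mathcal C=\{\pm\lambda'\le A/4\}$. Since $\Lambda\ll\mu$, we have $\pm\lambda\le A/2$.

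We claim that $\mathbb P(\mathcal C)\ge e^{-C\mu N}$ for every spin configuration. By (A), it suffices to treat independent variables of variance $CT$. Cut the torus into rectangles with sides of order $\mu^{-1/2}$, and drop the bonds between them from $\omega$. In each rectangle let $\Gamma=(\omega_{\rm Neumann}+\mu)^{-1}$. Wick's rule gives, with ordinary traces,

$$\mathbb E\,{\rm Tr}(\Gamma\lambda')^4\lesssim T^2\max_x\Gamma_{xx}^2\ {\rm Tr}\,\Gamma^2\lesssim\Lambda^2/\mu^2\to0 .$$

So the operator norm of $\Gamma^{1/2}\lambda'\Gamma^{1/2}$ is below any fixed constant with probability at least $1/2$. The rectangles are independent and $A\ge c(\omega+\mu)$, which proves the claim. Consequently

$$h(\lambda|S)\ge\tfrac12\ln(2\pi T)-\tfrac12\ln\det Y+\langle\lambda',Y\lambda'\rangle/2T-C\mu. \tag{12}$$

Since $Y=r(e^{\mathsf T}Ge+z^2/r^2)r$ and $e^{\mathsf T}Ge\ge c$,

$$\ln\det Y\le\ln\det(e^{\mathsf T}Ge)+\mathbb E\ln(r^2+Cz^2)\le\ln\det\mathcal L-\ln\det A+C\|z\|^2. \tag{13}$$

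*Step 2: the Jacobian.* Use $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, the inequality $0\le\tau\mathcal L^{-1}\tau^{\mathsf T}\le G$, and the symmetry of $\lambda'$. They give

$$\ln\det(\mathcal L+\lambda)-\ln\det\mathcal L\ge{\rm tr}(\mathcal L^{-1}\bar\lambda)-{\rm tr}(G\bar\lambda)^2-{\rm tr}(G\lambda')^2 .$$

For neighbors $x,y$, the same operator inequality and Cauchy–Schwarz give $|\mathcal L^{-1}_{xx}-\mathcal L^{-1}_{yy}|\lesssim\ell^{1/2}$. Summing by parts, the first term is $O(\Lambda\ell^{1/2})$. The second is $O(\Lambda^2/\mu)$.

The third is $\langle\lambda',\mathcal G\lambda'\rangle$, where $\mathcal G(k)=\int_{k'}{\rm tr}[G(k')G(k+k')]\ge0$. This symbol satisfies $\int\mathcal G\lesssim\ell^2$ and $\int|k|\mathcal G\lesssim\ell$. Because $Y=S^{\mathsf T}(G\oplus1)S$ is a compression, $Y^{-1}\le m^{\mathsf T}Am+z^2$. By (BL), the bound $A\lesssim|k|+\mu$ and (9), the third term is at most

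$$CT\big[\ell+\ell^2(\|\nabla m\|+\mu+\|z\|^2)\big]\lesssim\Lambda .$$

With (10), the mean logarithm of the Jacobian, per site, is therefore at least

$$\ln\det\mathcal L-\ln\det A-C\|z\|^2-C\mu. \tag{14}$$

*Step 3: the entropy of $X$.* We have $TW\le CK/\ell$ and $T\int{\rm tr}(WK^{-1})\lesssim\mu$. Hence $K'=K+T^2\Pi-TW$ satisfies

$$0<K'\le A,\qquad \ln\det A-\ln\det K'\lesssim\mu .$$

Put $d=G(\bar\lambda m)$, so that $X=m+d+G(\lambda'm)$. Since $\lambda'$ is centered,

$$\langle X,K'X\rangle\le\langle m+d,K'(m+d)\rangle+\langle\lambda',Y\lambda'\rangle .$$

By Lemma 2, $h(X|z)$ equals $h(\theta|z)+h(\lambda|S)$ plus the mean log-Jacobian. Apply (G) with $B=K'$ and use (12)–(14). The terms in $\lambda'$ cancel, leaving

$$Th(\theta|z)\le\tfrac12\langle m+d,K'(m+d)\rangle+\tfrac T2\ln(2\pi T)-\tfrac T2\ln\det\mathcal L+CT(\mu+\|z\|^2). \tag{15}$$

*Step 4: the effect of the shift $d$.* By (6) and (9), $\lambda_pm$ is a $p$-wave. The field $\bar\lambda m$ differs from $\sum_pB_p(\lambda_pm)$ by $O(\Lambda\sqrt T)$ in norm. This error is still $o(\Lambda)$ after multiplication by $G^{1/2}$. The symbols $B_pG^{1/2}$ are uniformly bounded, so

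$$\langle d,Kd\rangle\le\langle\bar\lambda m,G\bar\lambda m\rangle\le\sum_p\mathbb E\frac{|\lambda_p|^2}{V_\theta(p)}+o(\Lambda^2)=2\,\mathbb E[\chi^2Q_\theta]+o(\Lambda^2).$$

Next put $m_>=GKm$ and $m_<=m-m_>$. Then

$$2\langle m,Kd\rangle=\langle\bar\lambda,\ |m|^2+|m_>|^2-|m_<|^2\rangle .$$

We estimate the three terms using that $\bar\lambda$ is a Laplacian.

- By (7), the first is $-\langle\bar\lambda,z^2\rangle=-4\,\mathbb E[\chi Q_\theta]+O(\Lambda\sqrt T\|z\|)$.
- The second is at most $C\Lambda\sqrt T\|m_>\|\le\frac T8\langle m,Wm\rangle+C\Lambda^2\ell^{-1/2}$.
- The field $m_<$ contains only modes with $\omega\le\mu$. So the third is at most $C\Lambda(\|\omega m_<\|+\|\nabla m_<\|^2)\lesssim\Lambda\sqrt{\mu T}=o(\Lambda^2)$.

Also $T\langle m+d,W(m+d)\rangle\ge\frac T2\langle m,Wm\rangle-C\Lambda^2/\ell$, and the term $T^2\Pi$ contributes $O(T^2)$.

Insert these estimates and Lemma 3 into (15). By (9), $\langle e,we\rangle\le2\langle m,wm\rangle+C\Lambda$. For large $C_1$, the error from Lemma 3 is thus at most $\frac T{16}\langle m,Wm\rangle+o(\Lambda^2)$. The lemma follows. ∎

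### E. Spin Reorientation Transition

Let $\mathcal D$ be the relative entropy per site of $z$ with respect to $\zeta$. Then

$$\tfrac12\langle z,K_zz\rangle-Th(z)\ge T\mathcal D-\tfrac T2\|z\|^2-\tfrac T2\ln(2\pi T)+\tfrac T2\int\ln K_z .$$

Rescale $\psi=\sqrt\Lambda\,\hat\psi$, so that $\chi=M/(M+|\hat\psi|^2)$, and let

$$U_M(\hat\psi,\theta)=(2\chi-\chi^2)Q_\theta(\hat\psi)-2t|\hat\psi|^2 .$$

Adding Lemma 4 gives

$$\frac{f-f_0}{\Lambda^2}\ge\mathbb EU_M+\frac T{\Lambda^2}\Big[\mathcal D+\tfrac12\mathbb E(g-g_0)+\tfrac18\langle m,Wm\rangle\Big]-o(1)\big(1+\|\hat\psi\|^2\big). \tag{16}$$

For large $M$, $U_M\ge|\hat\psi|^2-C$. Comparison with (8) yields

$$\|z\|^2\lesssim\Lambda,\qquad\mathcal D+\mathbb E(g-g_0)+\langle m,Wm\rangle\lesssim T\ell^2. \tag{17}$$

In particular, the law of $\theta_x$ concentrates on $\Theta$.

We now split $z$ into a free field and a smoother shift, in the spirit of variational treatments of the $\phi^4$ model [22]. By (T), averaged over translations, there is a translation invariant coupling

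$$z=\zeta+v,\qquad\langle v,K_zv\rangle\lesssim\Lambda^2,\qquad\|v\|^2\lesssim\Lambda .$$

Correspondingly $\hat\psi=\hat\zeta+\hat v$.

The two parts need not be independent, but they vary on different scales. Take a box of side $L_0=\lfloor T^{-1/2}/\ell\rfloor$ at the origin. By (6) and (9), throughout the box $e^{-iq_j\cdot y}\hat v_j(y)-\hat v_j(0)$ and $e_y-e_0$ tend to zero in mean square.

On the other hand, the covariances of $\hat\zeta$ at separations $L_0/\ell\le|y|\le2L_0$ are $O(\ln\ell/\ell)$. Indeed, momenta within $1/|y|$ of a zero contribute $O(\ell^{-1}\ln[1/(Ty^2)])$, and one integration by parts bounds the rest by $O(1/\ell)$.

Let $U$ be bounded, Lipschitz and independent of the phases of the two amplitudes. By the covariance bound, the box average of

$$U\big((e^{-iq_j\cdot y}\hat\zeta_j(y)+v'_j)_{j=1,2},\ \theta'\big)$$

converges in probability to $\mathbb E_\xi U(\xi+v',\theta')$ for each deterministic $(v',\theta')$. By the Lipschitz bound, the convergence is uniform on compact sets. Since $\hat v(0)$ is tight, we may substitute $(\hat v(0),\theta_0)$. Translation invariance then gives

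$$\mathbb EU(\hat\psi(0),\theta_0)=\mathbb E\,\mathbb E_\xi U(\xi+\hat v(0),\theta_0)+o(1).$$

Pass to a subsequence on which $(\hat v(0),\theta_0)$ converges in law. The function $U_M$ is an increasing limit of such functions $U$. Use this in (16), and then let $M\to\infty$ by monotone convergence:

$$\liminf\frac{f-f_0}{\Lambda^2}\ge\mathbb E\,\Phi(\theta,|\hat v_1|^2,|\hat v_2|^2)\ge\Psi(t)-4\kappa t .$$

Together with (8), this proves (4). It also shows that every limit law is supported on minimizers of $\Phi$, where $\hat v_1\hat v_2=0$.

Inside the four discs of radius $\ell\sqrt T$, the spectral weight of $\zeta$ is $O(T\ln\ell)$. Outside them, the weight of $v$ is $O(\Lambda^2/\ell^2T)=O(T)$. Hence $\|z^{(j)}/\sqrt\Lambda-\hat v_j\|\to0$, which proves statement 2, and $\|z\|^2=4\kappa\Lambda+I+o(\Lambda)$. In finite volume $f$ is concave in $\eta$, with derivative $-\|z\|^2$. Statement 1 therefore follows from (4).

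Finally, $GK\ge c\min(1,\omega/\mu)$, so (17) gives $\langle m,\min(1,\omega/\mu)m\rangle\lesssim\mu$. Thus

$$\mathbb E|m_x-m_y|^2\lesssim\mu+\mu^2|x-y|^2,$$

which proves statement 3. ∎

## IV. Films with narrow saturated stripes

We turn to $1/2\le\delta\le\delta_1$ and $\delta=\delta_2$. Here $K_z$ annihilates fully perpendicular stripes of width one and two, respectively. At $\eta_c$ they are ground states together with the in-plane ferromagnet. The difference of the harmonic entropies is

$$\sigma=\tfrac12\Big[\int\ln\det K-g_0-\int\ln K_z\Big].$$

**Theorem 2.** *For these couplings $\sigma>0$. At $\eta=\eta_c+tT$,*

$$f=f_0+T\min(0,\sigma-t)+o(T).$$

*As $T\to0$, $\|z\|^2\to0$ for $t<\sigma$ and $\|z\|^2\to1$ for $t>\sigma$. On any fixed finite region the state concentrates on in-plane ferromagnetic configurations in the first case, and on perpendicular stripes in the second.*

*Proof.* For the upper bound, project Gaussian fluctuations around each of the two ground states on the sphere, as in Sec. III B. Give them a small mass $s$, which is removed after $T\to0$. Anharmonic corrections are $O(T^{3/2})$ at fixed $s$. The two trial free energies are $f_0+o(T)$ and $f_0+T(\sigma-t)+o(T)$. Since $h(S)\le\ln4\pi$, it follows that $\mathcal E\to0$.

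For the lower bound, apply Lemma 2 to the full spins, with $A=(K\oplus K_z)+s$. Let $Y=S^{\mathsf T}A^{-1}S$. Take $\lambda$ Gaussian with covariance $TY^{-1}$, conditioned on $\max_x|\lambda_x|\le T^{1/3}$. By (A), this event has probability $e^{-o(1)N}$. The log-Jacobian is $\ln\det Y+o(1)$. As in Step 3 above, (G) with $B=(K\oplus K_z)+T^2$ gives

$$h(S)\le\frac{\mathcal E}T+\ln(2\pi T)-\frac12\int\ln(K_z\det K)-\frac12\mathbb E(\ln Y)_{00}+o(1).$$

The spectrum of $Y$ lies in $[c,1/s]$, and $A^{-1}$ has a summable kernel by Wiener's lemma. So $(\ln Y)_{00}$ is a uniform limit of continuous local functions of the spins, and we may evaluate its mean in a limit state as $T\to0$.

In such a state $m$, and hence $|z|$, is constant in space. Then $Y$ is a convex combination, with weights $1-z^2$ and $z^2$, of $e\cdot(K+s)^{-1}e$ and of $(K_z+s)^{-1}$ conjugated by the signs of $z$. Operator concavity of the logarithm gives

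$$(\ln Y)_{00}\ge(1-z^2)\int\ln[e\cdot(K+s)^{-1}e]-z^2\int\ln(K_z+s).$$

As $s\to0$, the first integral increases to $g(\theta)-\int\ln\det K$, uniformly in $\theta$ by Dini's theorem. Hence

$$f\ge f_0+T(\sigma-t)\|z\|^2-o(T).$$

This proves the formula for $f$ and the limits of $\|z\|^2$. In the perpendicular case the limiting $z$ has its spectrum on the zeros of $K_z$. So it is the sum of a zero mean function of $x_1$ and a zero mean function of $x_2$. Since $|z|=1$, one of them vanishes, and the other is a stripe pattern.

It remains to show that $\sigma>0$. We have $2\sigma=\max_\theta\int\ln V_\theta-\int\ln K_z$. Also $\int\ln\omega=4\mathsf G/\pi>\ln3.2$, where $\mathsf G$ is Catalan's constant. Lemma 1 and Jensen's inequality give

$$2\sigma\ge\ln\frac{3.2\,(\delta-\delta_0)}{\int K_z}.$$

For $1/2\le\delta\le\delta_1$,

$$\int K_z=-D_z(\pi,0)=(2^{-3/2}-\tfrac14)D_0<0.94,$$

while the numerator exceeds $1.13$. For $\delta=\delta_2$, monotonicity of $D_z$ in $c_1$ gives $\int K_z=2\delta_2-D_z(\pi/2,0)<2\delta_2+0.94<4.14$, while the numerator exceeds $4.6$. ∎

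## V. Conclusions

For every $\delta\ge1/2$, a film with $\varepsilon=\eta-\eta_c$ small and positive passes on heating from stripes to the in-plane state. To leading order in $\varepsilon$ this happens at

$$T_{\rm SRT}\simeq\begin{cases}\varepsilon/\sigma,&1/2\le\delta\le\delta_1\ \text{ or }\ \delta=\delta_2,\\[2pt] \varepsilon/[t_c\ln(1/\varepsilon)],&\text{otherwise.}\end{cases}$$

In this asymptotic sense the direction proposed in Ref. [5] holds throughout the range, and the opposite direction of Ref. [4] is excluded at the low temperature end of the line.

At $\delta=1$, Theorem 2 gives a complete reorientation, in agreement with Ref. [6]. At $\delta=3$ the line starts at $\eta_c\simeq5.48$ with infinite slope $d\eta/dT$, and the perpendicular weight is only of order $T\ln(1/T)$ on both sides. The strong discontinuity seen in Ref. [5] at intermediate temperatures therefore cannot persist along this boundary down to $T=0$.

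We have not treated $\delta<1/2$, order at infinite distance, or the thermodynamic order of the transition at fixed positive temperature.
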